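\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{defn}{Definition}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Hopf plumbing and almost alternating diagrams]
{A short proof of the Hopf plumbing theorem for almost alternating diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and statements of results}

Murasugi sum is the standard way to assemble fiber surfaces in $S^3$ from
simpler ones. (A Seifert surface $R$ is a \emph{fiber surface} if $\partial R$
is a fibered link with fiber $R$.) The only property of it that we need is due
to J.~Stallings.

\begin{thm}[\cite{Sta}]\label{thm:stallings}
A Murasugi sum of two fiber surfaces is a fiber surface.
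\end{thm}

A surface \emph{desums into Hopf bands} if it is an iterated Murasugi sum of
Hopf bands, the disk counting as the empty sum. It is a \emph{Hopf plumbing} if
it can be built from a disk by plumbing on one Hopf band at a time. Disks and
Hopf bands are fiber surfaces, so all these surfaces are fiber surfaces.

One may ask for a converse when the surface comes from Seifert's algorithm. For
alternating diagrams this was studied by K.~Murasugi \cite{Mu} and D.~Gabai
\cite{G}. A diagram is \emph{almost alternating} if changing one crossing, the
\emph{dealternator}, makes it alternating. H.~Goda, M.~Hirasawa and R.~Yamamoto
proved the following.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{GHY}}]\label{thm:ghy}
Let Seifert's algorithm produce $R$ from an almost alternating diagram. The
following are equivalent:
\begin{enumerate}
\item $R$ is a fiber surface;
\item $R$ is connected and desums into Hopf bands;
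\item $R$ is a Hopf plumbing.
\end{enumerate}
\end{thm}

They obtain (2) from (1) by a long case analysis of the way a product disk meets
the projection sphere, and then reach (3) by a second induction. A.~Stoimenow
\cite{Sto} gave a shorter approach to the fibering criterion, and showed that
the Alexander polynomial detects it. He reduces to a diagram without nested
Seifert circles, expresses the leading coefficient through rooted spanning trees
of a directed graph, and classifies the diagrams for which that coefficient is
$\pm1$.

We prove all of Theorem~\ref{thm:ghy} by one short induction, which needs neither
sutured manifolds nor a classification of diagrams. Call a component of the
complement of the Seifert circles in $S^2$ a \emph{Seifert region}, and consider
the following condition on a diagram.

\medskip
\noindent
$(*)$ \emph{In each Seifert region, all crossings but at most one have the same
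sign.}
\medskip

Connected almost alternating diagrams satisfy $(*)$ (Lemma~\ref{lem:signs}). Call
a Seifert surface \emph{unimodular} if its Seifert matrix has determinant $\pm1$.
Fiber surfaces are connected and unimodular (Fact~\ref{fact:uni}).

\begin{thm}\label{thm:main}
Let Seifert's algorithm produce $R$ from a diagram satisfying $(*)$. If $R$ is
connected and unimodular, then $R$ is a Hopf plumbing.
\end{thm}

This gives (1)$\Rightarrow$(3) in Theorem~\ref{thm:ghy}. Since
(3)$\Rightarrow$(2) holds by definition and (2)$\Rightarrow$(1) by
Theorem~\ref{thm:stallings}, Theorem~\ref{thm:ghy} follows, and indeed for every
diagram satisfying $(*)$. The proof also keeps track of signs and yields the
next statement, whose unnested case is \cite[Corollary 1.8]{GHY}.

\begin{cor}\label{cor:positive}
If Seifert's algorithm produces a fiber surface from a diagram with at most one
negative crossing, then that surface is a plumbing of positive Hopf bands.
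\end{cor}

The idea is as follows. Each twisted band has one face of the diagram in front of
it and one behind it. The row of the Seifert matrix belonging to a face involves
only the bands which that face lies behind. So if we omit the face behind the
dealternator from the basis, the dealternator disappears from the matrix.
Unimodularity then forces some face to lie behind exactly one band, and this face
is itself a disk along which a Hopf band deplumbs.

Several ingredients are known. The use of the determinant and of spanning trees
for this theorem is Stoimenow's \cite{Sto}. It builds on \cite{MS} and goes back,
for alternating links, to Crowell \cite{C} and Murasugi \cite{Mu}. The block
triangular Seifert matrix, with blocks read from plane graphs, is classical; see
\cite{GM}. The face through which a push-off passes at a band is also recorded by
Gir\~ao and Purcell \cite[Section 4]{GP}. Deplumbing by cutting one band at a
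time is the scheme of \cite[Section 5]{GHY}. Our contribution is the choice of
the omitted face, together with the direct passage from a row of the matrix to a
plumbing (Lemmas \ref{lem:face} and~\ref{lem:deplumb}).

Section 2 fixes notation and collects three elementary facts. Section 3 gives two
examples. Theorem~\ref{thm:main} and Corollary~\ref{cor:positive} are proved in
Section~4.

\section{Preliminaries}

Diagrams are oriented and lie on a sphere $S^2\subset S^3$. Seifert's algorithm
spans the Seifert circles by disjoint \emph{Seifert disks}, each properly
embedded in one of the two balls bounded by $S^2$; any choice of balls is
allowed. It then attaches a narrow half-twisted \emph{band} at each crossing. A
band meets $S^2$ exactly in its core and its two ends. Its \emph{sign} is that of
the crossing. As the two edges of a band are oppositely directed, a positive band
has a left-handed twist.

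\begin{defn}
A surface $R=R'\cup R''$ is a \emph{Murasugi sum} of $R'$ and $R''$ if these lie
in complementary $3$-balls and meet the common boundary sphere in the same
$2m$-gon, whose sides are alternately proper arcs of $R'$ and of $R''$. For $m=2$
the sum is a \emph{plumbing}. A \emph{Hopf band} of sign $\varepsilon=\pm1$ is an
unknotted annulus whose core has self-linking number $-\varepsilon$.
\end{defn}

The Seifert matrix represents the form $\lk(x,y^-)$ on $H_1(R)$, where $y^-$ is
the push-off of $y$ to a chosen side of $R$. Changing the side transposes the
matrix.

\begin{fact}\label{fact:uni}
A fiber surface $R$ is connected and unimodular.
\end{fact}

\begin{proof}
The push-off $R\to S^3-R$ is a homotopy equivalence. By Alexander duality,
$S^3-R$ is connected and the linking pairing between $H_1(R)$ and $H_1(S^3-R)$ is
perfect.
\end{proof}

\begin{lem}\label{lem:signs}
A connected almost alternating diagram satisfies $(*)$.
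\end{lem}

\begin{proof}
Color a connected alternating diagram in checkerboard fashion. At every crossing,
turning the overstrand counterclockwise sweeps out corners of one fixed color.
The sign of a crossing is therefore determined by the color of the two corners
that the oriented smoothing joins. A Seifert region is made of regions of the
diagram joined in this way, so it has a single color, and all its crossings have
the same sign. A crossing change alters one sign and no Seifert circle.
\end{proof}

Let $G$ be a finite directed graph with vertices $0,1,\dots,n$, where $n\ge1$,
possibly with multiple edges but without loops. Let $e_1,\dots,e_n$ be the
standard basis of $\mathbb Z^n$ and put $e_0=0$. Define $\Lambda(G)$ to be the
$n\times n$ matrix whose $i$th row is $\sum_{i\to j}(e_i-e_j)$, the sum running
over the edges leaving $i$. Edges leaving $0$ play no part in $\Lambda(G)$.

\begin{lem}\label{lem:graph}
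If $\det\Lambda(G)=\pm1$, then some vertex $i\ge1$ has exactly one outgoing edge.
\end{lem}

\begin{proof}
We first recall the proof of Tutte's matrix-tree theorem \cite{T}. By linearity
in the rows, the determinant is a sum of terms, one for each choice of an
outgoing edge at every vertex $i\geq1$. If the chosen edges contain a directed
cycle, the rows along it add up to zero and the term is $0$. Otherwise they form
a spanning tree directed toward $0$, and the term is $1$, because the matrix is
unitriangular when the vertices are ordered by distance from $0$.

So there is exactly one such tree. Take a vertex $i\ge1$ that no edge of the tree
enters. Any other edge leaving $i$ could replace the tree edge leaving $i$ and
would give a second tree. Hence there is no other.
\end{proof}

Now let $R$ be a connected surface produced by Seifert's algorithm, with at least
one band. Among the disks in $S^2$ that are bounded by a Seifert circle and
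contain a crossing, choose one, $\Omega$, that is minimal under inclusion. Let
$\Delta$ be the Seifert disk bounded by $\partial\Omega$. Any other Seifert
circle in $\Omega$ bounds a subdisk of $\Omega$ containing no crossing and hence,
as $R$ is connected, no further circle. We isotope its Seifert disk onto this
subdisk and call it \emph{flat}. All crossings in $\Omega$ lie in a single
Seifert region.

\begin{defn}
The sphere $\Delta\cup\Omega$ bounds a ball $U$ lying on one side of $S^2$. The
\emph{front} of the two-sided surface $R$ is the side that faces $U$ along
$\Delta$, and the other side is the \emph{back}. A \emph{face} is the closure of
a component of $\Omega-R$. A band in $\Omega$ is transverse to $S^2$ along the
interior of its core. So one face touches it on the front and one, possibly the
same, on the back. We say that these lie \emph{in front of} and \emph{behind} the
band. The \emph{face graph} $G$ has a vertex for each face and an edge for each
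band in $\Omega$, directed from the face behind to the face in front.
\end{defn}

\section{Examples}

The first example illustrates the proof, and the second shows that $(*)$ cannot
be weakened to allow two exceptions. Neither is used later.

\begin{exa}
Join two disks by three chains of bands, of lengths $1$, $3$ and $3$, with the
single band negative and the other six positive. This is the surface of an almost
alternating pretzel diagram. Let $F_0$ be the face behind the negative band,
$F_1$ the face in front of it, and $F_2$ the third face. One edge of $G$ leaves
$F_1$, and it goes to $F_2$. Three edges leave $F_2$, two to $F_1$ and one to
$F_0$. Thus
\[
\Lambda(G)=\begin{pmatrix}1&-1\\-2&3\end{pmatrix},\qquad \det\Lambda(G)=1.
\]
The face $F_1$ touches four bands, but lies behind only the middle band of a long
chain. Cutting that band deplumbs a Hopf band and leaves a Hopf band.
\end{exa}

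\begin{exa}
Take instead three chains of length $2$, two positive and one negative. This is
Gabai's fiber surface of pretzel type $(2,-2,2)$; see \cite{G} and
\cite[Example 3.2]{GHY}. Each face lies behind two bands. The Seifert matrix is
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in a suitable basis,
so every curve has even self-linking number, and the surface contains no Hopf
band.
\end{exa}

\section{Proof of Theorem \ref{thm:main}}

We use induction on the number of bands. If there is none, $R$ is a disk.
Otherwise choose $\Omega$ as in Section~2.

\medskip
\noindent
{\bf Case A.} \emph{Some band in $\Omega$ has the same face on both sides.}

A circle in the interior of $\Omega$ then meets $R$ in a single point, on the
core of this band. Turn over the part of $R$ that it encloses in $\Omega$ so as
to untwist the band. This isotopy merges two Seifert disks. It preserves the
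signs of the other crossings and their division among Seifert regions. So $R$
also comes from a diagram satisfying $(*)$ with one crossing fewer, and the
induction hypothesis applies.

\medskip
\noindent
{\bf Case B.} \emph{Every band in $\Omega$ has two distinct faces on its sides.}

Then $G$ has no loops and has at least two vertices. Let $R_1$ be the union of
$\Delta$ with the disks and bands inside $\Omega$, and $R_2$ the union of
$\Delta$ with the remaining disks and bands. Both are connected, and
$H_1(R)=H_1(R_1)\oplus H_1(R_2)$. Since $R_1$ is connected and no face touches a
band from both sides, the faces are embedded disks $F_0,\dots,F_n$. Orient them
as subsets of $S^2$ and put $c_i=\partial F_i=F_i\cap R$. The surface $R_1$ has
the homotopy type of $S^2$ with the interiors of the faces removed, so any $n$ of
the curves $c_0,\dots,c_n$ form a basis of $H_1(R_1)$.

By $(*)$, the bands in $\Omega$ have a common sign $\varepsilon$ with at most one
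exception. \emph{If there is an exceptional band, number the faces so that $F_0$
lies behind it.} Every band with one of $F_1,\dots,F_n$ behind it now has sign
$\varepsilon$.

From here on, $y^-$ denotes the push-off of $y$ to the back. We shall use the
following observation twice.

\medskip
\noindent
$(**)$ \emph{Apart from $R$ itself, a thin collar on the back of $R$ meets
$\Omega$ only alongside the bands in $\Omega$, and at each band only in the face
behind it.}
\medskip

\noindent
Indeed, the collar of a flat disk lies above or below $S^2$, and the collar of
$R_2$ lies outside $U$ by the definition of the back.

\begin{lem}\label{lem:link}
For $i\ge1$ and any $1$-cycle $y$ on $R$,
\[
\lk(c_i,y^-)=-\varepsilon\sum_B y(B).
\]
Here $B$ runs over the bands that $F_i$ lies behind, and $y(B)$ is the algebraic
number of times $y$ passes over $B$ in the direction of $c_i$.
\end{lem}

\begin{proof}
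The linking number is the intersection number of $y^-$ with $F_i$. We may assume
that $y$ follows the core whenever it passes over a band. By $(**)$, only the
bands $B$ in the sum contribute. On each passage over such a band, $y^-$ makes
half a turn about the core and pierces $F_i$ once. For a passage in the direction
of $c_i$, the intersection is $+1$ if the twist is right-handed and $-1$ if it is
left-handed. Since $B$ has sign $\varepsilon$, this is $-\varepsilon$.
\end{proof}

\begin{lem}\label{lem:face}
Some face $F_i$ with $i\ge1$ lies behind exactly one band.
\end{lem}

\begin{proof}
Let $B$ be the band of an edge $i\to j$ of $G$. Measured in the direction of
$c_i$, we have $c_i(B)=1$, $c_j(B)=-1$, and $c_k(B)=0$ for all other $k$. Also
$y(B)=0$ for every cycle $y$ on $R_2$. Take the basis $c_1,\dots,c_n$ of
$H_1(R_1)$ followed by a basis of $H_1(R_2)$. By Lemma~\ref{lem:link}, the
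Seifert matrix of $R$ has the form
\[
\begin{pmatrix}-\varepsilon\Lambda(G)&0\\ \ast&\ast\end{pmatrix}.
\]
As $R$ is unimodular, $\det\Lambda(G)=\pm1$. Now apply Lemma~\ref{lem:graph}.
\end{proof}

Fix such a face $F_i$, let $B$ be the band it lies behind, and let $R'$ be the
closure of $R-B$.

\begin{lem}\label{lem:deplumb}
The surface $R$ is a plumbing of $R'$ and a Hopf band of sign $\varepsilon$.
Moreover, $R'$ is connected and unimodular.
\end{lem}

\begin{proof}
Write $c_i=\beta\cup\gamma$, where $\beta$ is the core of $B$ and $\gamma$ is an
arc in $R'$. Since $\gamma$ joins the two ends of $B$, the surface $R'$ is
connected.

Let $W$ be a thin collar on the back of $R'$, so that $R'\subset\partial W$. The
face $F_i$ lies behind no band of $R'$, so $F_i\cap W=\gamma$ by $(**)$. Keeping
its endpoints fixed, push $\gamma$ slightly within $R'$ until it is a proper arc
of $R'$, and drag $F_i$ along outside $W$. Let $Q$ be a regular neighborhood of
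the resulting disk in the closure of $S^3-W$. Then $Q$ is a ball, and
$P=Q\cap R'$ is a rectangular neighborhood of $\gamma$ in $R'$ that lies in
$\partial Q$.

The band $B$ is a narrow strip along $\beta$. We may therefore arrange that it
lies in $Q$ and meets $\partial Q$ only in its ends, and that these are the two
sides of $P$ on $\partial R'$. Thus $\partial Q$ exhibits $R$ as a plumbing of
$R'$ and the annulus $P\cup B$. The core of this annulus is isotopic in $R$ to
$c_i$. It is unknotted because $c_i$ bounds $F_i$, and
$\lk(c_i,c_i^-)=-\varepsilon$ by Lemma~\ref{lem:link}. So $P\cup B$ is a Hopf
band of sign $\varepsilon$.

Finally, $H_1(R)=\mathbb Zc_i\oplus H_1(R')$, and Lemma~\ref{lem:link} gives
$\lk(c_i,y^-)=0$ for every cycle $y$ on $R'$. Hence the Seifert matrices of $R$
and $R'$ have the same determinant up to sign.
\end{proof}

Seifert's algorithm produces $R'$ from the diagram in which the crossing of $B$
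is smoothed. That diagram has the same Seifert circles and one crossing fewer, so
it satisfies $(*)$. By induction $R'$ is a Hopf plumbing, and by
Lemma~\ref{lem:deplumb} so is $R$. This proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:positive}]
By Fact~\ref{fact:uni}, the induction above applies. Both of its cases preserve
the property of having at most one negative crossing. So we may take
$\varepsilon=+1$ at every step, and each Hopf band removed is positive.
\end{proof}

\end{document}
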